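# A short proof of the variational and linear stability of small hard stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournodavlos and Schlue proved that small static stars with equation of state $p=\rho-1$ locally minimise the mass at fixed particle number, and that the second variation controls the mass aspect. They also showed that the linearised equations reduce to one wave equation with bounded energy and periodic solutions. We give a short proof of all these statements. In the variables $V=\frac{4\pi}{3}r^3$ and $\mu=2m-V$, the constraint is a product. Its logarithm gives an exact formula for the mass excess, so the second variation need not be computed. The same variables turn the linearised system into a vibrating string.

## 1. Previous results and what is new

The hard phase model is due to Christodoulou [2]. The theorem reproved here consists of the main results of Fournodavlos and Schlue [4, §§1.2–1.3]. Their proof has three separate computational parts:

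- They differentiate the constraint twice and integrate the result with an integrating factor.
- They linearise the Hessian equations and symmetrise the result with a second integrating factor.
- They obtain periodic solutions by perturbing a Bessel operator.

Hao and Miao [5] later proved that small hard stars have no growing mode and that stars of large central density are unstable. Hao and Xu [6] extended the linear results to general liquid equations of state, proving discreteness of the spectrum and a turning point principle. Both papers linearise in Schwarzschild coordinates. Their main theorems do not include the variational statement or the mass aspect bound.

The proof below replaces the first two computations of [4] by the identity (14) and a short substitution in §6. It replaces the perturbation theory by the min–max principle. The error terms are controlled by one scaling estimate and the Cauchy–Schwarz inequality. Besides the field equations, we use only textbook analysis.

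The argument also gives two stronger conclusions:

1. The minimality and the mass aspect bound hold for finite perturbations, not only infinitesimal ones.
2. The frequencies are $(j\pi/R)(1+O(R^2))$, uniformly in $j$.

Several ingredients are classical. The variational principle in particle-number coordinates is from [7], and the Sturm–Liouville treatment of radial pulsations is from [1]. For the dual principle, in which entropy is extremised at fixed mass, see [3, 8]. Identity (14) is in the spirit of Weierstrass's excess function. I have not found this identity, or this use of $(V,\mu)$, in the literature.

## 2. Setting and statement

The density $\rho$, pressure $p$ and particle density $n$ satisfy $n^2=2\rho-1=2p+1$. In comoving coordinates,
$$g=-e^{2\psi}d\phi^2+e^{2\omega}d\chi^2+r^2\mathring\gamma ,$$
where $\phi$ is the velocity potential and $\chi\in[0,N]$ is the number of enclosed particles. A prime denotes $\partial_\chi$, and $\|\cdot\|$ is the norm of $L^2(d\chi)$. Let $m$ be the Hawking mass and $M=m|_{\chi=N}$. Put
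$$S=4\pi r^2,\quad V=\tfrac{4\pi}3r^3,\quad \mu=2m-V,\quad X=(V,\mu),\quad A=1-\frac{2m}r,\quad U=nr_\phi .$$
The field equations on the $(\phi,\chi)$-plane are ([2, §3], [4, §§3–4])
$$e^{-\psi}=n,\qquad e^{-\omega}=Sn,\qquad A=\nabla^ar\,\nabla_ar,\tag{1}$$
$$E^a{}_b:=\nabla^a\nabla_br-\frac m{r^2}\,\delta^a_b+4\pi r\,\mathrm{diag}(-p,\rho)^a{}_b=0 .\tag{2}$$
The boundary conditions are $r=m=0$ at $\chi=0$ and $p=0$ at $\chi=N$. The exterior is Schwarzschild with mass $M$.

**Configurations.** Data on a slice of constant $\phi$ are constrained by $m'=\rho V'$ and by the last equation in (1). These two conditions read
$$n^2=\mu'/V',\qquad V'\mu'=A+U^2 .\tag{3}$$
Fix any $\Lambda\ge2$. A *configuration* is a solution $(X,U)\in C^1[0,N]\times C[0,N]$ of (3) with
$$X(0)=0,\qquad \Lambda^{-1}\le V',\mu'\le\Lambda .$$
For suitable $\Lambda$, this includes all regular data with $r'>0$, $2m/r\le\frac12$, $\rho\geq1$, and given upper bounds on $\rho$ and $|U|$.

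A *variation* is a $C^2$ curve of configurations with fixed $N$. Dots denote derivatives in its parameter $s$ at $s=0$. We write $\xi=\dot r$, and $\xi_\phi$ for the variation of $r_\phi$.

**Linear perturbations.** A *linear perturbation* of a static star is a solution of the linearisation of (1)–(2), smooth for $\chi>0$, with $\dot p=0$ at $\chi=N$. We impose the *centre condition* that $\xi$ and $\dot m$ extend continuously by zero to $\chi=0$. The energy of [4] is
$$\mathcal E[\xi]=\int_0^N\Big(\frac{\xi^2}{r^2}+\xi_\phi^2+r^4\xi'^2\Big)d\chi .$$

Coefficients in linearised formulas are those of the star. The star carries a subscript $0$ only when it is compared with another configuration. Constants in $C$, $O(\cdot)$ and the two-sided bound $\simeq$ depend only on $\Lambda$ unless indicated.

**Theorem.** *For every sufficiently small $R>0$ the following hold.*

**(a) Existence.** *There is a static star of radius $R$, with $\rho$ decreasing, $1\le\rho\le1+CR^2$ and $1\le m/V\le 1+CR^2$.*

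**(b) Minimality and mass aspect.** *Let $0\le\epsilon\le\frac12$. Every configuration with the particle number of the star satisfies*
$$M-M_0\simeq\|X'-X_0'\|^2+\|U\|^2,\qquad \Big|\frac m{r^{1+\epsilon}}-\frac{m_0}{r_0^{1+\epsilon}}\Big|\le Cr_0^{\frac12-\epsilon}\sqrt{M-M_0}.\tag{4}$$
*Every variation through the star satisfies*
$$\dot M=0,\qquad \ddot M\simeq\mathcal E[\xi],\qquad \big|(m/r^{1+\epsilon})^{\textstyle\cdot}\big|\le Cr^{\frac12-\epsilon}\sqrt{\ddot M}.\tag{5}$$

**(c) Master equation.** *Linear perturbations correspond bijectively to the solutions $\xi$, smooth for $r>0$ and satisfying the centre condition, of*
$$-\xi_{\phi\phi}=H\xi,\qquad \partial_r(r^2n\xi)|_{r=R}=0,\tag{6}$$
*where*
$$H\xi=-\frac A{n^2}\,\partial_r(\partial_r\xi+b\xi)-\frac{8\pi(1-S)}A\,\xi,\qquad b=\frac2r+\frac{4\pi r-2m/r^2}{A}.$$
*With $H_0=-\partial_r^2-\frac2r\partial_r+\frac2{r^2}$, we have $H=(1+O(R^2))H_0+O(r)\partial_r+O(1)$. The other unknowns are*
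$$\dot m=-pS\xi,\quad \dot\psi=\frac{\partial_r(r^2n\xi)}{r^2n},\quad \dot\omega=\dot\psi-\frac{2\xi}r,\quad \dot n=-n\dot\psi,\quad \dot\rho=-n^2\dot\psi.\tag{7}$$

**(d) Boundedness.** *Every linear perturbation satisfies $\mathcal E[\xi](\phi)\le C\,\mathcal E[\xi](0)$ for all $\phi$. Suppose that its first $i\geq 0$ time derivatives also satisfy the centre condition. Then, for $j+k\le i$ and $f\in\{\dot\psi,\dot\omega,\dot n,\dot\rho,\dot m/r^3\}$, at all times*
$$\|r^{3k-1}\partial_\phi^j\partial_\chi^k\xi\|^2+\|r^{3k}\partial_\phi^j\partial_\chi^kf\|^2\le C_i\sum_{l\le i}\mathcal E[\partial_\phi^l\xi](0).\tag{8}$$

**(e) Periodic solutions.** *There are linear perturbations $\xi=e^{\mathrm i\sqrt{\lambda_j}\phi}h_j(r)$, $j\ge1$, with $h_j\in C^1[0,R]$, $h_j(0)=0$ and $\partial_rh_j(0)=1$. The eigenvalues $0<\lambda_1<\lambda_2<\cdots$ are simple, the $h_j$ are complete in $L^2(d\chi)$, and*
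$$\sqrt{\lambda_j}=\frac{j\pi}R\,\big(1+O(R^2)\big)\quad\text{uniformly in }j .$$

Four formulas in the arXiv text of [4] need corrections, which are incorporated above and explained in §8.

## 3. The equations in the variables $(V,\mu)$

Regard $A=1-(V+\mu)/r(V)$ and $\ell=\log A$ as functions of $X$. Since $dr/dV=1/S$,
$$S\ell_V=\frac{2m/r^2-4\pi r}A,\qquad \ell_\mu=-\frac1{r-V-\mu},\qquad K:=2A\ell_{V\mu}=\frac{8\pi(1-S)}{S^2A}.\tag{9}$$

Contracting (2) with $\nabla_ar$ and using $A=\nabla^ar\nabla_ar$ gives $m_\phi=-pV_\phi$ and $m'=\rho V'$. The trace of (2) is $\Box r=SA\ell_V$. By (1),
$$\Box r=Sn^2\big(V''-(r_\phi/S)_\phi\big),\qquad A=n^2(V'^2-r_\phi^2).$$
We therefore obtain (3) together with
$$\mu_\phi=-n^2V_\phi,\qquad V''-(r_\phi/S)_\phi=\ell_V\,(V'^2-r_\phi^2).\tag{10}$$

Nothing has been lost. In two dimensions a symmetric tensor is determined by its trace and its contraction with a non-null vector, and $\nabla r$ is non-null where $A>0$. Thus (1)–(2) are equivalent to (3) and (10), with $\psi,\omega$ defined by (1). Since $E=0$ on the background, their linearisations are equivalent too.

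Now take a time-independent solution of (3) with $U=0$. Differentiating $\log V'+\log\mu'=\ell$ shows that
$$\theta:=\frac{V''}{V'}-\ell_VV'=\ell_\mu\mu'-\frac{\mu''}{\mu'} .$$
Hence it solves (10) exactly when $\theta=0$, that is, when
$$\Big(\frac1{V'}\Big)'=-\ell_V,\qquad\Big(\frac1{\mu'}\Big)'=-\ell_\mu .\tag{11}$$
These are the geodesic equations of the metric $dV\,d\mu/A$, with $\chi$ as arc length, which explains the choice of variables.

We have $(\log n^2)'=\ell_\mu\mu'-\ell_VV'-2\theta$. By (9), the condition $\theta=0$ is therefore also equivalent to the Tolman–Oppenheimer–Volkoff (TOV) equation
$$\frac{d\rho}{dr}=-\frac{2\rho-1}A\Big(\frac m{r^2}+4\pi rp\Big).$$

## 4. Existence and basic estimates

**Proof of (a).** Write $\bar\rho(r)=m/V=3\int_0^1\rho(tr)\,t^2dt$. The TOV equation with $\rho(R)=1$ is
$$\rho(r)=1+\int_r^RtF\big(t,\rho(t),\bar\rho(t)\big)dt,\qquad F(r,\rho,\bar\rho)=\frac{4\pi}3\,\frac{(2\rho-1)(\bar\rho+3\rho-3)}{1-\frac{8\pi}3r^2\bar\rho}.$$
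The function $F$ is smooth and positive on the box $[0,\frac15]\times[1,2]^2$, and $\bar\rho$ is an average of $\rho$. So on $C([0,R];[1,2])$ the right side takes values in $[1,1+CR^2]$ and has Lipschitz constant at most $CR^2$. For small $R$ it has a fixed point, which is decreasing and obeys the stated bounds. Defining $\chi$ by $d\chi=nA^{-1/2}dV$ gives (3). ∎

On the star, therefore,
$$n,\ A,\ V',\ \mu'=1+O(R^2),\qquad \chi\simeq r^3,\qquad V'(N)=\mu'(N)=\sqrt{A(N)}.$$

Call a function *tame* if it is a fixed smooth function on the box, evaluated at $(r,\rho(r),\bar\rho(r))$. Tame functions are bounded uniformly in $R$. The operator $D=r\partial_r$ preserves them, because $D\rho=-r^2F$ and $D\bar\rho=3(\rho-\bar\rho)$.

For any configuration, $X(\chi)$ lies in the square $[\chi/\Lambda,\Lambda\chi]^2$. The function $2m/r$ is homogeneous of degree $2/3$ in $X$. Hence, throughout this square and for small $R$,
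$$|A-1|\le C\chi^{2/3},\qquad|\nabla\ell|\le C\chi^{-1/3},\qquad|\nabla^2\ell|\le C\chi^{-4/3},\tag{12}$$
where $\nabla$ now denotes differentiation in $X$.

Let $\mathcal H=\{f\in H^1(0,N):f(0)=0\}$. For $f\in\mathcal H$, Cauchy–Schwarz gives
$$f(\chi)^2\le\chi\|f'\|^2,\qquad\text{and hence}\qquad\int_0^N\chi^{-4/3}f^2\,d\chi\le CR^2\|f'\|^2 .\tag{13}$$

## 5. The mass: proof of (b)

**Finite perturbations.** By (11),
$$\Big(\frac{V-V_0}{V_0'}+\frac{\mu-\mu_0}{\mu_0'}\Big)'=\frac{V'}{V_0'}+\frac{\mu'}{\mu_0'}-2-\nabla\ell(X_0)\cdot(X-X_0).$$
By the logarithm of (3),
$$\log\frac{V'}{V_0'}+\log\frac{\mu'}{\mu_0'}=\ell(X)-\ell(X_0)+\log\Big(1+\frac{U^2}A\Big).$$
Put $\Phi(t)=t-1-\log t$ and $\mathcal T=\ell(X)-\ell(X_0)-\nabla\ell(X_0)\cdot(X-X_0)$. Combine the two lines and integrate, using $V+\mu=2m$:
$$\boxed{\ \frac{2(M-M_0)}{\sqrt{A_0(N)}}=\int_0^N\Big[\Phi\Big(\frac{V'}{V_0'}\Big)+\Phi\Big(\frac{\mu'}{\mu_0'}\Big)+\log\Big(1+\frac{U^2}A\Big)+\mathcal T\Big]d\chi\ }\tag{14}$$

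On compact subsets of $(0,\infty)$ we have $\Phi(t)\simeq(t-1)^2$. Also $U^2\le\Lambda^2$ by (3). So the first three terms contribute an amount $\simeq\|X'-X_0'\|^2+\|U\|^2$.

The square is convex, so Taylor's theorem and (12) give $|\mathcal T|\le C\chi^{-4/3}|X-X_0|^2$. By (13), $\int|\mathcal T|\le CR^2\|X'-X_0'\|^2$, which is absorbed for small $R$. This proves the first part of (4).

By homogeneity, the gradient of $m/r^{1+\epsilon}$ is $O(r_0^{-1-\epsilon})$ on the square. By (13), $|X-X_0|\le Cr_0^{3/2}\sqrt{M-M_0}$. This proves the second part of (4).

**Variations.** Write $v=\dot V=S\xi$ and $w=\dot\mu$. At a background with $U=0$, the linearised constraint is $v'/V'+w'/\mu'=\ell_Vv+\ell_\mu w$. Equivalently,
$$z'=\theta\,\Big(z-\frac{2v}{V'}\Big),\qquad z:=\frac v{V'}+\frac w{\mu'} .\tag{15}$$
On the star $\theta=0$ and $z(0)=0$, so $z=0$. Thus
$$(v,w)=(yV',-y\mu'),\qquad y:=\xi/r' .\tag{16}$$
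In particular $w=-n^2v$, and $\dot m=\frac12(v+w)=-pS\xi$.

The functions $V'$, $\mu'$ and their reciprocals are bounded. By (11)–(12), their derivatives are $O(\chi^{-1/3})$. Multiplication by them is therefore bounded on $\mathcal H$ by (13), and so $\|v'\|\simeq\|y'\|\simeq\|w'\|$.

Next, $|\xi|/r\simeq|v|/\chi$ and $S\xi'=v'-2V'\xi/r$. Hardy's inequality $\|v/\chi\|\le2\|v'\|$ now gives
$$\mathcal E[\xi]\simeq\|v'\|^2+\|w'\|^2+\|\xi_\phi\|^2\simeq\|y'\|^2+\|y_\phi/S\|^2.\tag{17}$$

Along a variation, (4) gives $M-M_0=O(s^2)$, so $\dot M=0$. Divide the two parts of (4) by $s^2$ and $|s|$ respectively, and let $s\to0$. Since $\dot U=n\xi_\phi$, (17) yields (5). ∎

Equation (15) also gives the classical fact that the critical points of $M$ are exactly the TOV solutions. Consider a background of any size, $C^2$ for $\chi>0$, with $U=0$ and $p(N)=0$. Then $z(N)=2\dot M/\sqrt{A(N)}$, which vanishes if $\theta=0$. Conversely, every $v\in C_c^\infty(0,N)$ arises from a curve of solutions of (3), because the constraint is a linear ODE for $\mu$. For such $v$,
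$$z(N)=-2\int_0^N\exp\Big(\int_\chi^N\theta\Big)\frac{\theta v}{V'}\,d\chi .$$
This vanishes for all $v$ only if $\theta=0$.

## 6. The string equation: proof of (c)

We linearise (3) and (10). Under the centre condition, the linearised second equation of (3) is equivalent to (16). The linearised first equation of (10), namely $w_\phi=-n^2v_\phi$, then holds automatically.

The first equation of (3) determines $\dot\psi=-\dot n/n$:
$$\dot\psi=\frac12\Big(\frac{v'}{V'}-\frac{w'}{\mu'}\Big)=\frac{(nv)'}{nV'}=y'-\kappa y,\qquad\kappa:=-\tfrac12(\log A)'.$$
Together with (1), this gives (7). The boundary condition $\dot p=0$ becomes $\dot\psi=0$.

The only remaining equation is the second one in (10). Its linearisation is
$$S^{-2}v_{\phi\phi}=J(v,w):=v''-2\ell_VV'v'-V'^2(\ell_{VV}v+\ell_{V\mu}w).$$
Differentiating the static equation $V''=\ell_VV'^2$ gives $J(V',\mu')=0$. Hence
$$J(yV',y\mu')=V'y''+2(V''-\ell_VV'^2)\,y'=V'y''.$$
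Reversing the sign of the second argument, as (16) requires, adds $2V'^2\mu'\ell_{V\mu}\,y=V'Ky$. The whole linearised system is therefore equivalent to
$$\boxed{\ S^{-2}y_{\phi\phi}=y''+Ky,\qquad y'=\kappa y\ \text{ at }\chi=N.\ }\tag{18}$$

To return to $\xi=r'y$, use $r'=V'/S$ and (11). They give
$$y'=\partial_r\xi+(2/r-S\ell_V)\,\xi=\partial_r\xi+b\xi.$$
Since $S^2r'^2=A/n^2$, (9) turns (18) into (6). Finally, $H_0=-\partial_r(\partial_r+2/r)$, and $b=2/r+r\beta$ with $\beta=4\pi(1-\frac23\bar\rho)/A$ tame. This gives the stated comparison of $H$ with $H_0$. ∎

## 7. Modes and energy: proofs of (e) and (d)

Let $L^2_S=L^2(S^{-2}d\chi)$, with inner product $\langle\cdot,\cdot\rangle$, and note that $S^{-2}\simeq\chi^{-4/3}$. By (12), $|K|\le C\chi^{-4/3}$ and $|\kappa(N)|\le CN^{-1/3}$. So by (13), the quadratic form of (18) satisfies
$$Q[y]:=\int_0^N(y'^2-Ky^2)\,d\chi-\kappa(N)\,y(N)^2=\big(1+O(R^2)\big)\|y'\|^2\quad\text{on }\mathcal H.\tag{19}$$

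The dense embedding $\mathcal H\subset L^2_S$ is compact. Indeed, a bounded sequence has a uniformly convergent subsequence by Arzelà–Ascoli, and (13) supplies the integrable majorant $S^{-2}y^2\le C\chi^{-1/3}$.

The spectral theorem gives an orthonormal basis $y_j\in\mathcal H$ of $L^2_S$ and eigenvalues $0<\lambda_j\to\infty$ such that
$$-y_j''=(K+\lambda_jS^{-2})\,y_j,\qquad y_j'(N)=\kappa(N)y_j(N).$$
Moreover $Q[f]=\sum_j\lambda_j\langle f,y_j\rangle^2$, and this sum is finite exactly when $f\in\mathcal H$.

**Regularity at the centre.** We have $|y_j''|\le C_{j,R}\,\chi^{-4/3}|y_j|$. By (13) this is at most a multiple of $\chi^{-5/6}$, which is integrable. Hence $y_j\in C^1[0,N]$.

If $y_j'(0)=0$, the same inequality gives
$$\sup_{[0,\delta]}|y_j'|\le \tfrac32C_{j,R}\,\delta^{2/3}\sup_{[0,\delta]}|y_j'|.$$
Then $y_j$ vanishes near $0$, and hence everywhere. So every eigenfunction has nonzero derivative at $0$. In particular, the eigenvalues are simple.

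Put $h_j=r'y_j$. As $r\to0$, both $h_j/r=V'y_j/(3V)$ and $\partial_rh_j=y_j'-bh_j$ tend to $y_j'(0)/3\neq0$. After rescaling, $h_j$ has the regularity and normalisation stated in (e). The $h_j$ are complete because $y\mapsto r'y$ is an isomorphism from $L_S^2$ to $L^2(d\chi)$.

**Frequencies.** By (19) and $d\chi=(1+O(R^2))S\,dr$, uniformly in $y\in\mathcal H\setminus\{0\}$,
$$\frac{Q[y]}{\langle y,y\rangle}=\big(1+O(R^2)\big)\,\frac{\int_0^Rr^{-2}(\partial_ry)^2\,dr}{\int_0^Rr^{-2}y^2\,dr}.$$
The quotient on the right corresponds to the problem
$$-r^2\partial_r(r^{-2}\partial_ry)=k^2y,\qquad y|_{r=0}=0,\qquad\partial_ry|_{r=R}=0,\qquad k>0.$$
The solutions of the ODE are spanned by $\sin kr-kr\cos kr$ and $\cos kr+kr\sin kr$. Only multiples of the first vanish at $0$. Its derivative is $k^2r\sin kr$, so $k=j\pi/R$. The min–max principle gives $\lambda_j=(1+O(R^2))(j\pi/R)^2$, which proves (e). ∎

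**Energy.** Let $y$ come from a linear perturbation with finite initial energy, and put $c_j(\phi)=\langle y,y_j\rangle$. Choose a smooth $\eta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Multiply (18) by $\eta(\chi/\delta)\,y_j$ and integrate by parts twice.

The boundary terms at $N$ cancel. Since $y_j\in C^1$ and $y_j(0)=0$, the terms with derivatives on $\eta$ are bounded by $C_{j,R}\sup_{\chi\le\delta}|y|$. By the centre condition, this tends to $0$ locally uniformly in $\phi$ as $\delta\to0$. Hence
$$\partial_\phi^2c_j=-\lambda_jc_j,\qquad \partial_\phi c_j(0)=\langle y_\phi|_{\phi=0},y_j\rangle .$$
By (17), the initial data lie in $\mathcal H\times L^2_S$. So $y=\sum c_jy_j$ converges in $C(\mathbb R;\mathcal H)\cap C^1(\mathbb R;L^2_S)$, and
$$Q[y]+\|y_\phi/S\|^2=\sum_j\big(\lambda_jc_j^2+(\partial_\phi c_j)^2\big)$$
is constant. By (17) and (19), this quantity is $\simeq\mathcal E[\xi]$. This proves the first assertion of (d).

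**Higher derivatives.** Put $Z=(\xi/r,\ \partial_r\xi,\ \xi_\phi)$, so that $\|Z\|^2\simeq\mathcal E[\xi]$. The definition of $Z$ and equation (6) give
$$DZ_1=Z_2-Z_1,\qquad DZ_2=\frac{rn^2}A\,\partial_\phi Z_3+a_1Z_1+a_2Z_2,\qquad DZ_3=r\,\partial_\phi Z_2,$$
with $a_1,a_2$ tame. Since $D$ preserves tame functions, induction gives the pointwise bound
$$|D^k\partial_\phi^jZ|\le C_{j+k}\sum_{l\le j+k}|\partial_\phi^lZ|.$$

Since $r^3\partial_\chi=(V'/4\pi)D$, the operator $r^{3k}\partial_\chi^k$ is a combination of $1,D,\dots,D^k$ with tame coefficients. Also $r^{-1}D^k\xi=(D+1)^kZ_1$. By (7), each $f$ in (8) is a combination of $Z_1,Z_2$ with tame coefficients. The left side of (8) is therefore at most $C_i\sum_{l\le i}\mathcal E[\partial_\phi^l\xi](\phi)$. Applying the energy bound to each $\partial_\phi^l\xi$ proves (8), and completes the proof of the theorem. ∎

## 8. Remarks

**Differences from the arXiv text of [4].**

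1. The mass aspect bound is printed there with $\ddot M$ in place of $\sqrt{\ddot M}$. Rescaling $s$ shows that the square root is needed.
2. The higher-order bounds are printed with only $\mathcal E(0)$ on the right. The modes in (e) with large $j$ show that higher initial energies are needed, as in (8).
3. The Robin condition there lacks a factor $\partial_\chi r$, as comparison with their formula for $\dot\psi$ shows. That formula agrees with (7). The factor affects the values of the frequencies, but not their order $R^{-1}$.
4. The eigenvalues are compared there with those of $H_0$ up to an additive error $O(R^2)$. In (e) the error is relative, and its order is sharp. Indeed, for small stars $K>0$, $\kappa(N)>0$ and $V'^2=A/n^2\le1-cR^2$ for some $c>0$. Min–max then gives $\lambda_j\le(1-cR^2)(j\pi/R)^2$.

**Nonlinear evolution.** The mass $M$ is conserved, because $m_\phi=-pV_\phi$ vanishes at the surface. So (4) bounds $\|X'-X_0'\|^2+\|U\|^2$ by a constant times its initial value, for as long as the slices of a hard phase solution remain configurations. We do not show that the pointwise bounds $\Lambda^{-1}\le V',\mu'\le\Lambda$ persist. The nonlinear stability conjecture of [4] is therefore not claimed.
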